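\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Kb}{\bar{K}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{The Twists Of $X(8)$ As Fibre Products Of Three Conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E:y^2=x^3+ax+b$ be an elliptic curve. Chen found equations for the four twists of $X(8)$ which parametrise the elliptic curves $8$-congruent to $E$. We derive all four by one short argument. Each twist is a fibre product of three conics, and each conic is determined by its branch points and a single point coming from a diagonal matrix. No cocycles or machine computations are needed.
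\end{abstract}

\section{Introduction And Notation}

Let $K$ be a perfect field of characteristic different from $2$ and $3$, for example $\mathbb{Q}$, and put $G_K=\Gal(\Kb/K)$. Fix an elliptic curve $E:y^2=x^3+ax+b$ over $K$, and put $D=-4a^3-27b^2$.

For $n$ invertible in $K$ and $r\in(\mathbb{Z}/n\mathbb{Z})^*$, there is a twist $X^r_E(n)$ of $X(n)$ with the following description. Its non-cuspidal $\Kb$-points are the isomorphism classes of pairs $(F,\phi)$, where $F/\Kb$ is an elliptic curve and $\phi:E[n]\to F[n]$ is a group isomorphism raising the Weil pairing to the power $r$. The Galois action is
$$\sigma(F,\phi)=(\sigma F,\sigma\phi\sigma^{-1}).$$
The rational points therefore describe the curves which are $n$-congruent to $E$ with power $r$. We omit $r$ from the notation when $r=1$.

Explicit families for $n\le 5$ go back to Rubin and Silverberg (see [S]), and Fisher [F1] obtained them by invariant theory. The case $n=8$ was settled by Chen [C], who used his equations to construct infinitely many pairs of non-isogenous $8$-congruent curves over $\mathbb{Q}$. See [F2] for other levels and for the associated surfaces.

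The purpose of this paper is to give a simpler proof of Chen's main results [C, Theorems 1.1--1.4], which we now state. Let $\bar r$ be the class of $r$ modulo $4$. As in [C], we use Fisher's coordinate $t$ on $X_E(4)\cong X^3_E(4)$; it is recalled in Section 3. Put
$$U_0=a_0^2-2ba_1a_2,\quad U_1=2a_0a_1-2aa_1a_2-ba_2^2,\quad U_2=a_1^2+2a_0a_2-aa_2^2.$$

\begin{theorem}[Chen]\label{main}
For $r=1,3,5,7$, the open subset $t\ne\infty$ of $X^r_E(8)$ is isomorphic over $K$ to the curve $f_r=g_r=h_r=0$ in $\mathbb{A}^4_{t,a_0,a_1,a_2}$, where
\begin{align*}
f_1&=U_2+\tfrac29, & f_3&=6at^2+6bt-\tfrac29a^2-U_2,\\
g_1&=U_1+\tfrac23t, & g_3&=-9bt^2+\tfrac43a^2t+\tfrac13ab-U_1,\\
h_1&=U_0-t^2+\tfrac19a, & h_3&=4a^2t^2+4abt-\tfrac49a^3-2b^2-U_0,\\[6pt]
f_5&=U_2+\tfrac29D, & f_7&=U_2+3t^2+\tfrac19a,\\
g_5&=U_1+\tfrac23Dt, & g_7&=U_1+\tfrac43at+\tfrac23b,\\
h_5&=U_0-D(t^2-\tfrac19a), & h_7&=U_0+at^2+2bt-\tfrac19a^2.
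\end{align*}
The forgetful map to $X^{\bar r}_E(4)$ is $(t,a_0,a_1,a_2)\mapsto t$. The homogenised equations define the whole of $X^r_E(8)$ in $\mathbb{P}^4$.
\end{theorem}

Let $T_j=(\theta_j,0)$, $j=1,2,3$, be the points of order $2$ on $E$. Put
$$K_j=K(\theta_j),\qquad \delta_j=-(3\theta_j^2+a),\qquad q_j(t)=\Bigl(t-\frac{\theta_j}{3}\Bigr)^2+\frac{\delta_j}{9}.$$
Thus $\delta_1=-(\theta_1-\theta_2)(\theta_1-\theta_3)\neq0$, and similarly for $\delta_2,\delta_3$. We will see that the equations of Theorem \ref{main} are the expanded form of
\begin{equation}\label{short}
(a_0+a_1\theta_j+a_2\theta_j^2)^2=\alpha_{r,j}\,q_j(t),\qquad j=1,2,3,
\end{equation}
with the \emph{scaling factors}
$$\alpha_{1,j}=1,\qquad \alpha_{3,j}=D/\delta_j,\qquad \alpha_{5,j}=D,\qquad \alpha_{7,j}=\delta_j.$$

The form (\ref{short}), and the descent to $K$ by means of $a_0,a_1,a_2$, are due to Chen. His proof is the only earlier one we know. He first computes the function field of $X(8)$ by halving the $4$-torsion points of a universal curve. He then finds the scaling factors case by case: from the point $(E,\mathrm{id})$ for $r=1$, from a diagonal matrix and an analysis of centralisers for $r=5$, and from cocycle calculations on generators of $\GL_2(\mathbb{Z}/8\mathbb{Z})$ for $r=7$ and $3$.

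We use the point $(E,\operatorname{diag}(1,r))$ for every $r$. It depends on a basis of $E[8]$, but its image on a suitable conic quotient of $X^r_E(8)$ depends only on an ordering of $T_2,T_3$. Reversing the order multiplies the matrix by $r$, and this produces the factor $D$. The point lies above $t=\infty$ or $t=\theta_1/3$, and the value $q_1(\theta_1/3)=\delta_1/9$ produces the factor $\delta_1$. We need no model of $X(8)$ and no coordinates of points of order $4$ or $8$. It also makes no difference how $x^3+ax+b$ factors over $K$.

\medskip
\noindent{\bf Remark}. Our choice of point extends those of [C, Theorem 4.1 and Lemma 4.2]. It is also related to the construction of congruences between quadratic twists from normalisers of Cartan subgroups, due to Halberstadt [H], Cremona and Freitas [CF], and Frengley [Fr, Section 3]. In the split case that construction uses the fact that $\operatorname{diag}(1,-1)$ changes sign when the basis vectors are exchanged.

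\medskip
Section 2 recalls the classical facts about $X(n)$ that we use. Section 3 recalls the coordinate $t$ and locates the cusps at level four. Nothing else is quoted. In Section 4 we determine the three conics, and in Section 5 we deduce Theorem \ref{main}.

\section{The Modular Curves $X^r_E(n)$}

Let $n\in\{2,4,8\}$. The group $\Gamma_n=\SL(E[n])/\{\pm1\}$ acts on $X^r_E(n)$ by $(F,\phi)\cdot g=(F,\phi g)$. For a point $z$ and $\sigma\in G_K$ we have $\sigma(z\cdot g)=\sigma(z)\cdot\sigma g\sigma^{-1}$. Over $\Kb$ our curve is $X(n)$, so the following standard facts apply (see [I] or [KM]).
\begin{itemize}
\item $X^r_E(n)$ is a connected Galois cover of $X(1)$ with group $\Gamma_n$. The stabiliser of each cusp has order $n$ and is generated by a conjugate of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\item The forgetful map $X^r_E(8)\to X^{\bar r}_E(4)$ is unramified away from the cusps.
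\item The Legendre function $\lambda=(x_2-x_3)/(x_1-x_3)$, where $x_j$ is the $x$-coordinate of $\phi(T_j)$, is a coordinate on $X_E(2)$. The cusps are $\lambda=0,1,\infty$.
\end{itemize}

Let $N_j$ be the unique non-zero nilpotent endomorphism of $E[2]$ which kills $T_j$. In the basis $T_2,T_3$,
$$N_1=\mat1111,\qquad N_2=\mat0100,\qquad N_3=\mat0010.$$
These form a basis for the endomorphisms of trace zero, and
\begin{equation}\label{sum}
N_1+N_2+N_3=1.
\end{equation}

The stabiliser of a cusp is generated by an element $1+N$ with $N^2=0$ and $N\equiv N_j \pmod 2$ for some $j$. We call $j$ the \emph{type} of the cusp. It depends only on the image of the stabiliser in $\Gamma_2$, so the forgetful maps preserve it. For example, $1+N_1$ exchanges $T_2$ and $T_3$, and hence acts on $X_E(2)$ by $\lambda\mapsto\lambda/(\lambda-1)$. So the cusp of type $1$ on $X_E(2)$ is $\lambda=0$.

\section{The Curves $X_E(4)$ And $X^3_E(4)$}

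The coordinate $t$ in Theorem \ref{main} comes from the following parametrisation [F1, Section 8 and Theorem 13.2]. There is a family $E_t:y^2=x^3+A(t)x+B(t)$, where $A,B\in K[t]$ begin
\begin{equation}\label{AB}
A(t)=at^8+4bt^7+\cdots,\qquad B(t)=bt^{12}-\tfrac89a^2t^{11}+\cdots,
\end{equation}
and an isomorphism $\phi_t:E[4]\to E_t[4]$ over $K(t)$ respecting the Weil pairing, such that $t\mapsto(E_t,\phi_t)$ is a $K$-isomorphism $\mathbb{P}^1\to X_E(4)$. In the coordinates $x/t^4,y/t^6$, the pair at $t=\infty$ is $(E,\mathrm{id})$. The appendix gives $A$ and $B$ in full, but we use only the terms shown in (\ref{AB}).

We transfer $t$ to $X^3_E(4)$ as in [C]; see also [BD, Section 7]. Let $\omega$ be one of the two automorphisms of $E[2]$ of order $3$, and put $v=1+2\omega\in\GL(E[4])$. The other choice is $\omega+1$, which gives $-v$. Thus, in every basis,
$$v=\pm\mat1223,\qquad \det v=-1.$$
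In particular $v$ is central in $\GL(E[4])/\{\pm1\}$. So the isomorphism
$$X^3_E(4)\to X_E(4),\qquad (F,\phi)\mapsto(F,\phi v)$$
commutes with $G_K$ and with $\Gamma_4$. It is therefore defined over $K$ and preserves the types of cusps. We use it to identify the two curves. Since $\sigma v\sigma^{-1}=(\sigma\sqrt D/\sqrt D)\,v$, the family carried by $X^3_E(4)$ is the quadratic twist of $E_t$ by $D$, or equivalently by $\Delta_E=16D$.

Put $\iota_j=1+2N_j\in\Gamma_4$. These are commuting involutions, and (\ref{sum}) shows that $\iota_1\iota_2=\iota_3$ in $\Gamma_4$.

\begin{lemma}\label{cusps}
The point $(E,\iota_j)$ of $X_E(4)$ has $t=\theta_j/3$. The cusps of type $j$ are the two roots of $q_j$.
\end{lemma}

\begin{proof}
Write $\phi_t(T_j)=(x_j,0)$. The function $x_j\in\Kb(t)$ is integral over $K[t]$, and $x_j/t^4$ has value $\theta_j$ at $\infty$. So it is a polynomial $\theta_jt^4+\kappa_jt^3+\cdots$. The coefficient of $t^{11}$ in $x_j^3+Ax_j+B=0$ gives
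$$(3\theta_j^2+a)\kappa_j=\tfrac89a^2-4b\theta_j,\qquad\text{that is,}\qquad \kappa_j=\tfrac43\theta_j^2+\tfrac89a.$$
Since $\theta_2+\theta_3=-\theta_1$, we obtain
$$x_2-x_3=(\theta_2-\theta_3)\bigl(t^4-\tfrac43\theta_1t^3+\cdots\bigr).$$
The forgetful map $\lambda=(x_2-x_3)/(x_1-x_3)$ has degree $|\Gamma_4|/|\Gamma_2|=4$, and ramification index $2$ at each cusp. Hence there are two cusps of type $1$, and they are the roots of the quartic $x_2-x_3$, each counted twice. Their mean is therefore $\theta_1/3$. By symmetry, the cusps of type $j$ are the roots of $(t-\theta_j/3)^2-\gamma_j$ for some $\gamma_j\ne0$.

These two cusps are fixed by $\iota_j$, since $(1+N)^2=1+2N$ when $N^2=0$. An involution of $\mathbb{P}^1$ is determined by its two fixed points, so $\iota_j$ acts by
$$t\mapsto\frac{\theta_j}{3}+\frac{\gamma_j}{t-\theta_j/3}.$$
It sends $\infty$ to $\theta_j/3$, which is the first assertion. Now $\iota_1\iota_2=\iota_3$ shows that $\iota_1$ sends $\theta_2/3$ to $\theta_3/3$. Hence $\gamma_1=(\theta_2-\theta_1)(\theta_3-\theta_1)/9=-\delta_1/9$, and likewise for $\gamma_2$ and $\gamma_3$.
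\end{proof}

\section{The Three Conics}

Fix $r$ and write $X=X^r_E(8)$. Over $\Kb$, the cover $t:X\to\mathbb{P}^1$ is Galois with group
$$H=\ker(\Gamma_8\to\Gamma_4)=\{1+4N: N\in\operatorname{End}(E[2]),\ \operatorname{tr}N=0\}\cong(\mathbb{Z}/2\mathbb{Z})^3.$$
The elements $\tau_j=1+4N_j$ form a basis of $H$. By (\ref{sum}), their product is a scalar:
\begin{equation}\label{five}
\tau_1\tau_2\tau_3=5.
\end{equation}
For $\{j,k,l\}=\{1,2,3\}$, put $C_j=X/\langle\tau_k,\tau_l\rangle$. This is a double cover of the $t$-line with involution $\tau_j$. It is defined over $K_j$, because $G_K$ permutes the $\tau_j$ as it permutes the $\theta_j$.

\begin{lemma}\label{conic}
We have $K_j(C_j)=K_j(t,w_j)$, where $w_j^2=\beta_jq_j(t)$ for some $\beta_j\in K_j^*$.
\end{lemma}

\begin{proof}
The stabiliser in $H$ of a cusp of type $i$ is generated by $(1+N)^4=1+4N=\tau_i$, and all other points have trivial stabiliser. So $C_j\to\mathbb{P}^1$ is branched exactly at the cusps of type $j$. By Lemma \ref{cusps} these are the roots of $q_j$.
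\end{proof}

The next proposition is the main step.

\begin{proposition}\label{scale}
The quotient $\beta_j/\alpha_{r,j}$ is a square in $K_j$.
\end{proposition}

\begin{proof}
By symmetry we may take $j=1$. For a basis $P,Q$ of $E[8]$, let $\phi_{P,Q}$ be the automorphism $P\mapsto P$, $Q\mapsto rQ$. It has determinant $r$, so $(E,\phi_{P,Q})$ is a point of $X$. Choose the basis with $4P=T_2$ and $4Q=T_3$, write $\phi=\phi_{P,Q}$, and let $z$ be the image of $(E,\phi)$ on $C_1$.

\smallskip
\emph{The point $z$ does not depend on this choice.} Any other choice is $gP,gQ$ with $g\equiv1\pmod 2$. Conjugation by $\phi$ multiplies the off-diagonal entries of $g$ by $r=r^{-1}$. These entries are even, so they change by multiples of $4$. Hence
$$\phi^{-1}g\phi=g+4M=(1+4M)g$$
for some $M$ in the span of $N_2,N_3$. So $\phi_{gP,gQ}=g\phi g^{-1}=\phi(1+4M)$, and $1+4M$ lies in $\langle\tau_2,\tau_3\rangle$.

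\smallskip
\emph{The Galois action on $z$.} An element $\sigma\in G_{K_1}$ sends $(E,\phi_{P,Q})$ to $(E,\phi_{\sigma P,\sigma Q})$. If $\sigma$ fixes $\sqrt D$, then it fixes $T_2$ and $T_3$, so $\sigma z=z$. Otherwise it exchanges $T_2$ and $T_3$. In that case $\sigma Q,\sigma P$ is an allowed choice of basis, and $\phi_{\sigma P,\sigma Q}=r\phi_{\sigma Q,\sigma P}$ because $r^2\equiv1\pmod 8$. So $\sigma z$ is the image of $z$ under the scalar $r\in\Gamma_8$. This scalar is trivial if $r=1,7$. By (\ref{five}), it acts on $C_1$ as $w_1\mapsto-w_1$ if $r=3,5$.

\smallskip
\emph{The value of $t$ at $z$.} If $r=1,5$, then $\phi$ is the identity on $E[4]$, so $t(z)=\infty$. If $r=3,7$, then on $E[4]$ we have, up to sign,
$$\phi v=\mat100{-1}\mat1223=\mat1221=-(1+2N_1).$$
So $z$ lies above $(E,\iota_1)$, and $t(z)=\theta_1/3$ by Lemma \ref{cusps}.

\smallskip
Now let $c$ be the value at $z$ of $w_1/t$ if $r=1,5$, and of $3w_1$ if $r=3,7$. The equation $w_1^2=\beta_1q_1(t)$ gives the first row of the following table, and the Galois action on $z$ gives the second.
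$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc}
 & r=1 & r=3 & r=5 & r=7\\ \hline
c^2\text{ equals} & \beta_1 & \beta_1\delta_1 & \beta_1 & \beta_1\delta_1\\
c\text{ lies in} & K_1 & \sqrt D\,K_1 & \sqrt D\,K_1 & K_1
\end{array}$$
Thus $c\neq0$, and modulo squares in $K_1^*$ the constant $\beta_1$ equals $1$, $D/\delta_1$, $D$, $\delta_1$ respectively.
\end{proof}

\section{The Curves $X^r_E(8)$}

It remains to take the fibre product of the three conics and write it over $K$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G_K$ act on the indices by $\sigma\theta_j=\theta_{\sigma(j)}$. For one $j$ in each orbit, use Proposition \ref{scale} to rescale $w_j\in K_j(C_j)$ so that $w_j^2=\alpha_{r,j}q_j(t)$. For the other indices take $w_{\sigma(j)}=\sigma w_j$. This is well defined because $G_{K_j}$ fixes $w_j$, and the same equation then holds for all $j$.

The $\theta_j$ are distinct, so there are unique $a_0,a_1,a_2\in\Kb(X)$ with
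$$w_j=a_0+a_1\theta_j+a_2\theta_j^2,\qquad j=1,2,3.$$
By uniqueness they are fixed by $G_K$, so they lie in $K(X)$. They satisfy (\ref{short}).

We now expand (\ref{short}), dropping the index $j$. Using $\theta^3=-a\theta-b$, the two sides are
$$U_0+U_1\theta+U_2\theta^2\qquad\text{and}\qquad \bigl(t^2-\tfrac19a\bigr)\alpha_r-\tfrac23t\,\alpha_r\theta-\tfrac29\,\alpha_r\theta^2.$$
The three equations (\ref{short}) are equivalent to equality of the coefficients of $\theta^2,\theta,1$. For $r=1,5$ this gives $f_r=g_r=h_r=0$ at once. For $r=3,7$, note that $D=\delta_1^2(\theta_2-\theta_3)^2$ and $(\theta_2-\theta_3)^2=-3\theta_1^2-4a$. Hence $\alpha_3=(3\theta^2+a)(3\theta^2+4a)$, and
\begin{align*}
\alpha_3&=4a^2-9b\theta+6a\theta^2, & \alpha_7&=-a-3\theta^2,\\
\alpha_3\theta&=-6ab-2a^2\theta-9b\theta^2, & \alpha_7\theta&=3b+2a\theta,\\
\alpha_3\theta^2&=9b^2+3ab\theta-2a^2\theta^2, & \alpha_7\theta^2&=3b\theta+2a\theta^2.
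\end{align*}
Substituting gives $f_r=g_r=h_r=0$ in these cases too.

Let $V\subset\mathbb{P}^4$ be defined by these equations, homogenised with a variable $s$. We have constructed a map $X\to V$ over $K$ which is compatible with $t$. We check over $\Kb$ that it is an isomorphism. Since $\tau_j$ negates $w_j$ and fixes the other two, $\Kb(X)=\Kb(t,w_1,w_2,w_3)$, a field of degree $8$ over $\Kb(t)$. The chart $s=1$ of $V$ has coordinate ring
$$\Kb[t,W_1,W_2,W_3]/\bigl(W_j^2-\alpha_{r,j}q_j(t):j=1,2,3\bigr).$$
This is free of rank $8$ over $\Kb[t]$, so $W_j\mapsto w_j$ identifies it with a domain whose fraction field is $\Kb(X)$. The chart is smooth by the Jacobian criterion, because the roots of $q_1q_2q_3$ are the six distinct cusps. The same argument applies to the chart $t=1$. These two charts cover $V$, since $s=t=0$ forces every $W_j$ to vanish. So $X\to V$ is a birational map of smooth projective curves, and hence an isomorphism.
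\end{proof}

\noindent{\bf Remark}. The theorem also holds when $K$ is imperfect. The coordinate $t$ exists over the perfect closure of $K$. By Lemma \ref{cusps} it takes the three distinct separable values $\theta_j/3$ at the separable points $(E,\iota_j)$. So it is also defined over the separable closure, and hence over $K$. The rest of the proof applies with $\Kb$ read as the separable closure.

\medskip
\noindent{\bf Remark}. Lemma 3.2 of [C] prints the sum of a pair of cusps as $-\frac23\theta_j$. The sum $+\frac23\theta_j$ found in Lemma \ref{cusps} is the one which agrees with the theorems and the appendix of [C].

\section*{Appendix}

For reference we record Fisher's family, in the normalisation of [C]. Put $c_4=-a/27$ and $c_6=-b/54$. Then $A=-27a_E$ and $B=-54b_E$, where
\begin{align*}
a_E={}&c_4t^8+8c_6t^7+28c_4^2t^6+56c_4c_6t^5+(112c_6^2-42c_4^3)t^4+56c_4^2c_6t^3\\
&+(252c_4^4-224c_4c_6^2)t^2+(264c_4^3c_6-256c_6^3)t+81c_4^5-80c_4^2c_6^2,\\[4pt]
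b_E={}&c_6t^{12}+12c_4^2t^{11}+66c_4c_6t^{10}+(44c_4^3+176c_6^2)t^9+495c_4^2c_6t^8\\
&+792c_4^4t^7+924c_4^3c_6t^6+(3168c_4^2c_6^2-2376c_4^5)t^5\\
&+(6336c_4c_6^3-5841c_4^4c_6)t^4+(5632c_6^4-4224c_4^3c_6^2-1188c_4^6)t^3\\
&+(4224c_4^2c_6^3-4158c_4^5c_6)t^2+(4464c_4^4c_6^2-2916c_4^7-1536c_4c_6^4)t\\
&+2240c_4^3c_6^3-1215c_4^6c_6-1024c_6^5.
\end{align*}
A non-cuspidal point $(t,a_0,a_1,a_2)$ of $X^r_E(8)$ corresponds to $E_t$ when $r=1,5$, and to the quadratic twist of $E_t$ by $D$ when $r=3,7$.

\end{document}
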